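\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{dummy}{}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{remark}[dummy]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proof}{\par\vspace{2pt}{\bf Proof}\par\vspace{2pt}}

\begin{document}
\title{Stunted lens spaces at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an odd prime $p$ the stable homotopy types of the stunted lens spaces of modulus $p$ are known. We classify them for every modulus $p^{r}$, provided that the number of cells exceeds $60rp^{r}$. The least period depends on the $p$-adic positions of the cells, and it may be $p^{r}$ times smaller than the period given by the $J$-order of the Hopf bundle.
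\end{abstract}

\section{Introduction}

Let $L^{n}(N)$ denote the $n$-skeleton of the lens space $S^{\infty}/(\Z/N)$, which has one cell in each dimension, and let $L_{m}^{n}(N)=L^{n}(N)/L^{m-1}(N)$ be the stunted lens space. Two complexes are stably equivalent if a suspension of one is homotopy equivalent to a suspension of the other. When $n>m$, homology shows that a stunted lens space which is stably equivalent to $L_{m}^{n}(N)$ has the form $L_{m+2d}^{n+2d}(N)$. The classification problem is to decide which integers $d$ occur.

For $N=2$ the solution was begun by Feder, Gitler and Mahowald \cite{FGM} and completed by Davis and Mahowald \cite{DM}. Gonz\'{a}lez \cite{Go} solved the problem when $N$ is an odd prime, and Yang \cite{Ya}, following K\^{o}no \cite{Ko}, solved it for $N=4$. For higher prime powers there is a sufficient condition, which comes from the order of the Hopf bundle in the $J$-group (\cite{At}, \cite{KMS}), and there are necessary conditions due to Kobayashi and Sugawara \cite{KS}. These conditions do not meet, and we know of no classification for any modulus divisible by the square of an odd prime.

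Fix an odd prime $p$ and an integer $r\geq 1$. Write $v$ for the $p$-adic valuation, with $v(0)=\infty$, and put $s(i)=\min(v(i),r-1)$. For integers with $b-a\geq p-1$ define
\[ F(a,b)=\max\Big\{\, \frac{j-i}{p-1}+\min(s(i),s(j)) \ : \ a\leq i<j\leq b,\ \ (p-1)\mid (j-i) \Big\}. \]
Our main result, whose proof is assembled in \S\ref{5.3}, is the following.

\begin{theorem}{$_{}$}
\label{1.1}

Suppose that $v(N)=r$ and $n-m\geq 60rp^{r}$, and put $\nu=F(0,\lfloor (n-m)/2\rfloor)$. Then $L_{m}^{n}(N)$ and $L_{m+2d}^{n+2d}(N)$ are stably equivalent at $p$ if and only if the following three conditions hold.

(i) \ $v(d)\geq F(\lfloor m/2\rfloor+1,\lfloor n/2\rfloor)$.

(ii) \ If $m$ is even then $\min(v(m),\nu)=\min(v(m+2d),\nu)$.

(iii) \ If $n$ is odd then $\min(v(n+1),\nu)=\min(v(n+1+2d),\nu)$.
\end{theorem}

For each modulus the bound on $n-m$ excludes only finitely many stable homotopy types. Condition (i) is necessary without that bound, whenever its right side is defined. We prove nothing at the prime $2$.

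The necessity of (i) is a short calculation with Adams operations (\S2). The difficulty lies in constructing equivalences when $d$ times the Hopf bundle is not fibre homotopically trivial. As in \cite{FGM}, \cite{DM} and \cite{Go}, the two complexes differ by a class in the image of $J$ which is added to an attaching map. In \S4 we show, by means of the Adams conjecture, that this class vanishes if a certain linear form vanishes on the invariants of the Adams operations. The crucial fact, proved in \S3, is that these invariants are spanned by explicit orbit sums. The term $\min(s(i),s(j))$ in the definition of $F$ measures the stabiliser of an orbit. The cells which carry rational homology are treated in \S5.

In \S6 we pass from $p$-local to integral equivalences for odd $N$ and count the stable homotopy types in a family of examples.

\section{$p$-adic K-theory of $L_{m}^{n}$}

\begin{dummy}
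\label{2.1}
\begin{em}

Put $q=p^{r}$. If $v(N)=r$ the covering map induces a $p$-local equivalence $L_{m}^{n}(q)\longrightarrow L_{m}^{n}(N)$. Until \S6 we therefore take $N=q$, omit it from the notation and localise all spectra at $p$. We write $\sim$ for stable equivalence, $D$ for the S-dual and $\lambda$ for the Hopf line bundle. The following facts are standard.

(a) \ $L_{2a}^{2a+k}$ is the Thom complex of $a\lambda$ over $L^{k}$. This extends the definition of $L_{m}^{n}$ to negative indices, and $DL_{m}^{n}\simeq\Sigma L_{-n-1}^{-m-1}$ by \cite{At}.

(b) \ The order of $\lambda-1$ in the $J$-group of $L^{k}$ is $p^{\nu}$, where $\nu=F(0,\lfloor k/2\rfloor)$ \cite{KMS}. By \cite{At} it follows that $L_{2a}^{2a+k}\sim L_{2a+2d}^{2a+2d+k}$ when $v(d)\geq\nu$, and that the bottom cell of $L_{2a}^{2a+k}$ splits off if and only if $v(a)\geq\nu$.

(c) \ The cellular chain complex of $L_{m}^{n}$ has zero differential modulo $p$. Hence an equivalence $L_{m}^{n}\sim L_{m+2d}^{n+2d}$ induces equivalences $L_{m'}^{n'}\sim L_{m'+2d}^{n'+2d}$ for $m\leq m'\leq n'\leq n$.

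(d) \ By \cite{Ho}, $L_{m}^{n}$ is a wedge of $p-1$ spectra, the $i$-th of which carries the mod $p$ homology in the degrees $2j-1$ and $2j$ with $j\equiv i$ modulo $p-1$. Homology shows that an equivalence induces equivalences between corresponding summands.
\end{em}
\end{dummy}

\begin{dummy}{The lattices $\Lambda_{i}$}
\label{2.2}
\begin{em}

Let $R=\Z_{p}[z]/(z^{q}-1)$ and $\rho=1+z+\ldots+z^{q-1}$. We regard $\Lambda_{0}=R/(\rho)$ as a ring of functions of a $q$-th root of unity $\zeta\neq 1$, and for $i\in\Z$ we put
\[ \Lambda_{i}=(z-1)^{i}\Lambda_{0}\subset\Lambda_{0}\otimes\Q_{p}. \]
A unit $u\in\Z_{p}^{*}$ acts by $(\psi^{u}f)(\zeta)=f(\zeta^{u})$. It acts on $\Lambda_{i}/\Lambda_{i+1}\cong\Z/q$ as multiplication by $u^{i}$. Recall that $v(\zeta-1)=1/(p-1)$ if $\zeta$ has order $p$, and that $v(\zeta-1)\leq 1/(p(p-1))$ otherwise.

For a positive integer $u$ prime to $p$ let $[u]=1+z+\ldots+z^{u-1}$. Let $M_{a}$ be the free $R$-module on a Thom class $U_{a}$ satisfying $\psi^{u}U_{a}=[u]^{a}U_{a}$. Sending $U_{a}$ to $(z-1)^{a}$ gives an equivariant map $M_{a}\longrightarrow\Lambda_{a}$, by which we identify $(z-1)M_{a}$ with $\Lambda_{a+1}$. On $M_{a}/\Lambda_{a+1}\cong\Z_{p}$ the operation $\psi^{u}$ is $u^{a}$.

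Write $K(X)$ for $K^{0}(X;\Z_{p})$. The Thom isomorphism gives
\[ K(L_{2a}^{2b})=M_{a}/\Lambda_{b+1},\qquad K(L_{2a-1}^{2b})=\Lambda_{a}/\Lambda_{b+1}, \]
where $z$ is the class of $\lambda$ and the $\psi^{u}$ are the Adams operations. In both cases $K^{1}=0$. Finally, define an invariant pairing on $\Lambda_{0}\otimes\Q_{p}$ by
\[ \langle f,g\rangle=q^{-1}\sum_{\zeta\neq 1}f(\zeta)g(\zeta)\in\Q_{p}. \]
\end{em}
\end{dummy}

\begin{lemma}{$_{}$}
\label{2.3}

(i) \ The lattice dual to $\Lambda_{i}$ is $\Lambda_{1-i}$.

(ii) \ For $k\geq 0$ we have $\Lambda_{i+kq}\subseteq p^{k}\Lambda_{i}\subseteq\Lambda_{i+(p-1)(k-r+1)}$.
\end{lemma}

\Proof

For $f\in R$ and $g\in(z-1)R$ the number $\langle f,g\rangle$ is the coefficient of $1$ in $fg$. This coefficient defines a perfect pairing on $R$, under which the annihilator of $(z-1)R$ is $\Z_{p}\rho$. This proves (i) for $i=0$ and hence for all $i$.

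The first inclusion in (ii) holds because $\rho\equiv(z-1)^{q-1}$ modulo $p$. For the second put $l=(p-1)(k-r+1)$, which we may assume to be positive. Every element of $\langle p^{k}\Lambda_{i},\Lambda_{1-i-l}\rangle$ has valuation at least $k-r-(l-1)/(p-1)>-1$ and so lies in $\Z_{p}$. Now apply (i). $\Box$

\begin{dummy}{Generators for $\Lambda_{i}$}
\label{2.4}
\begin{em}

Let $P\subset(\Z/q)^{*}$ be the cyclic group of order $p^{r-1}$ generated by $1+p$. For $0\leq s\leq r-1$ let $H_{s}$ be its subgroup of order $p^{s}$, which is generated by $1+p^{r-s}$. Let $\mu\subset\Z_{p}^{*}$ be the group of $(p-1)$-th roots of unity. The element
\[ x=\frac{1}{p-1}\sum_{\omega\in\mu}\omega^{-1}(z^{\omega}-1) \]
is a unit multiple of $z-1$ and satisfies $\psi^{\omega}x=\omega x$ for $\omega\in\mu$. Set
\[ \xi_{i}=\Big(\prod_{u\in H_{s(i)}}\psi^{u}x\Big)^{i/p^{s(i)}}. \]
Then $\xi_{i}$ generates $\Lambda_{i}$ over $\Lambda_{0}$ and is fixed by $H_{s(i)}$. If $\zeta$ has order $p$ then $(\psi^{u}\xi_{i})(\zeta)=x(\zeta)^{i}$ for all $u\in P$. Products of conjugates of a uniformiser were used in a similar way by Sen \cite{Se} to study the cohomology of local fields.
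\end{em}
\end{dummy}

\begin{theorem}{$_{}$}
\label{2.5}

If $b-a\geq p-1$ and $L_{2a-1}^{2b}\sim L_{2a+2d-1}^{2b+2d}$ then $v(d)\geq F(a,b)$.
\end{theorem}

\Proof

Take $a\leq i<j\leq b$ with $j-i=(p-1)l$. By \S\ref{2.1}(c) there is a filtration-preserving isomorphism
\[ \phi:\Lambda_{i+d}/\Lambda_{j+d+1}\longrightarrow\Lambda_{i}/\Lambda_{j+1} \]
with $\phi\psi^{u}=u^{d}\psi^{u}\phi$. The element $\phi(\xi_{i+d})$ is represented by a generator $y$ of the $\Lambda_{0}$-module $\Lambda_{i}$.

Suppose that $0\leq s\leq\min(s(i),s(j),v(d))$ and put $u=1+p^{r-s}$. Then $\psi^{u}$ fixes $\xi_{i+d}$ and $\xi_{-j}$, so that $u^{d}\psi^{u}y\equiv y$ modulo $\Lambda_{j+1}$. Pairing with $\xi_{-j}$ and using Lemma \ref{2.3}(i) we find that
\[ (u^{d}-1)\langle y,\xi_{-j}\rangle\in\Z_{p}. \]
Now $y\xi_{-j}$ is $x^{i-j}$ times a unit of $\Lambda_{0}$. When $\zeta$ has order $p$, $x(\zeta)^{p-1}$ is an element of $\Q_{p}$ of valuation $1$, and the trace of a unit of $\Z_{p}[\zeta]$ is a unit. Hence the $\zeta$ of order $p$ contribute a term of valuation $-r-l$ to $\langle y,\xi_{-j}\rangle$, while the other $\zeta$ contribute terms of larger valuation. Since $v(u^{d}-1)=v(d)+r-s$ we obtain $v(d)\geq l+s$.

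The case $s=0$ gives $v(d)\geq l$. Now let $s=\min(s(i),s(j))$. Then $p^{s}$ divides $l$, so that $s\leq l\leq v(d)$, and the argument applies to this $s$ also. $\Box$

\section{The Invariants}

\begin{lemma}{$_{}$}
\label{3.1}

For every $i\in\Z$ and every subgroup $H\subseteq P$ we have $H^{1}(H;\Lambda_{i})=0$.
\end{lemma}

\Proof

The group $P$ permutes the basis $z,z^{2},\ldots,z^{q-1}$ of $\Lambda_{0}$, and $H^{1}$ vanishes on permutation lattices. Multiplication by $\xi_{i}$ is an $H_{s(i)}$-isomorphism $\Lambda_{0}\cong\Lambda_{i}$, so the lemma holds when $H\subseteq H_{s(i)}$. In particular it holds for all $H$ when $p^{r-1}$ divides $i$. We proceed by downward induction from such values of $i$, and may assume that $H$ strictly contains $H_{s(i)}$.

Put $C=\Lambda_{i}/\Lambda_{i+1}\cong\Z/q$. The cyclic group $H/H_{s(i)}$ acts faithfully on $C$. If a generator acts by $u$, with $v(u-1)=k$, then the group has order $p^{r-k}$ and its norm is $p^{r-k}$ times a unit. The kernel of the norm is therefore $(u-1)C$, which means that $H^{1}(H/H_{s(i)};C)=0$. Hence the restriction $H^{1}(H;C)\longrightarrow H^{1}(H_{s(i)};C)$ is injective. Since $H^{1}(H_{s(i)};\Lambda_{i})=0$, the map $H^{1}(H;\Lambda_{i})\longrightarrow H^{1}(H;C)$ is zero. Thus $H^{1}(H;\Lambda_{i})$ is a quotient of $H^{1}(H;\Lambda_{i+1})=0$. $\Box$

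\begin{lemma}{$_{}$}
\label{3.2}

Let $\Pi_{i}=\Z_{p}[P/H_{s(i)}]$, mapping to $\Lambda_{i}$ by $1\mapsto\xi_{i}$. Let $V$ be a $\Z_{p}[P]$-lattice such that $H^{1}(H;V)=0$ for all $H\subseteq P$. Then
\[ (\Lambda_{i+1}\otimes V)^{P}\oplus(\Pi_{i}\otimes V)^{P}\longrightarrow(\Lambda_{i}\otimes V)^{P} \]
is surjective.
\end{lemma}

\Proof

Write $s=s(i)$ and $\sigma=\psi^{1+p}$. Choose an integer $u\equiv(1+p)^{i}$ modulo $q$ with $v(u-1)=s+1$; when $s=r-1$ take $u=1+q$. Then
\[ \Pi_{i}/(\sigma-u)\cong\Z_{p}/(u^{p^{r-1-s}}-1)=\Z/q. \]
Therefore the kernel of the surjection $\Pi_{i}\longrightarrow\Lambda_{i}/\Lambda_{i+1}$ is $(\sigma-u)\Pi_{i}$, which is isomorphic to $\Pi_{i}$. This gives an exact sequence of lattices
\[ 0\longrightarrow\Pi_{i}\longrightarrow\Lambda_{i+1}\oplus\Pi_{i}\longrightarrow\Lambda_{i}\longrightarrow 0. \]
Tensor it with $V$ and observe that $H^{1}(P;\Pi_{i}\otimes V)\cong H^{1}(H_{s};V)=0$. $\Box$

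\begin{dummy}
\label{3.3}
\begin{em}

An element $t\in\Lambda_{i}\otimes\Lambda_{-j}$ is a function of two roots of unity. Define
\[ \Theta(t)=\sum_{\zeta\ {\rm of\ order}\ p}t(\zeta,\zeta)\in\Q_{p}. \]
Each term has valuation at least $(i-j)/(p-1)$, so that
\begin{equation}
\label{eq1}
v(\Theta(t))\geq-\Big\lfloor\frac{j-i}{p-1}\Big\rfloor\qquad{\rm for}\ t\in\Lambda_{i}\otimes\Lambda_{-j}.
\end{equation}
We also apply $\Theta$ to $M_{i}\otimes\Lambda_{-j}$, by way of the map $M_{i}\longrightarrow\Lambda_{i}$.
\end{em}
\end{dummy}

\begin{theorem}{$_{}$}
\label{3.4}

Let $b-a\geq 2r(p-1)$ and $W=\Lambda_{a}\otimes\Lambda_{-b}$. If $t\in W$ is $P$-invariant modulo $p^{2r}W$ then
\[ v(\Theta(t))\geq r-1-F(a,b). \]
\end{theorem}

\Proof

Put $k=(p-1)(r-1)$. Since $F(a,b)\geq\lfloor(b-a)/(p-1)\rfloor$, the estimate (\ref{eq1}) gives the required inequality for every element of
\[ p^{r-1}W+\Lambda_{a+k}\otimes\Lambda_{-b}+\Lambda_{a}\otimes\Lambda_{k-b}. \]
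The average of $t$ over $P$ is congruent to $t$ modulo $p^{r+1}W$, so we may assume that $t\in W^{P}$.

Apply Lemma \ref{3.2} $k$ times in the first variable with $V=\Lambda_{-b}$, as Lemma \ref{3.1} permits. Then apply it $k$ times in the second variable with $V=\Pi_{i}$. This reduces us to the case in which $t$ comes from $(\Pi_{i}\otimes\Pi_{-j})^{P}$, where $a\leq i<a+k$ and $b-k<j\leq b$. In particular $i<j$.

The lattice $\Pi_{i}\otimes\Pi_{-j}$ has a basis which is permuted by $P$ in orbits of length $p^{r-1-s}$, where $s=\min(s(i),s(j))$. Its invariants are spanned by the orbit sums. By \S\ref{2.4} the value of $\Theta$ on the image of an orbit sum is
\[ p^{r-1-s}\sum_{\zeta\ {\rm of\ order}\ p}x(\zeta)^{i-j}. \]
As $x(\zeta^{\omega})=\omega x(\zeta)$, this is zero unless $p-1$ divides $j-i$. In that case its valuation is $r-1-s-(j-i)/(p-1)\geq r-1-F(a,b)$. $\Box$

\section{The Attaching Map}

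\begin{dummy}
\label{4.1}
\begin{em}

Let $\beta$ be a virtual complex vector bundle of rank zero over a finite complex $Q$ which is a suspension. Trivialising $\beta$ over the two cones gives a cofibration for the Thom spectrum,
\[ S^{0}\longrightarrow Q^{\beta}\longrightarrow Q\stackrel{J(\beta)}{\longrightarrow}S^{1}, \]
whose second map induces multiplication by the Thom class $U_{\beta}$ in K-theory. The map $J(\beta)$ is natural for suspended maps, and it is zero when $\beta$ is stably fibre homotopically trivial.

Fix a positive integer $\gamma$ which generates $\Z_{p}^{*}$ topologically. We need the following form of the Adams conjecture, in which the source is a spectrum.
\end{em}
\end{dummy}

\begin{lemma}{$_{}$}
\label{4.2}

Let $w\geq 3$ and suppose that $Q$ is the suspension of a $w$-connected complex. Let $Y$ be a finite spectrum with finite $p$-primary homology, whose cells have dimensions between $1+2w/3$ and $2w$. If $g:Y\longrightarrow Q$ is a stable map such that $g^{*}\beta\in(\psi^{\gamma}-1)K(Y)$, then $J(\beta)g=0$.
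\end{lemma}

\Proof

Put $Y_{1}=\Sigma^{-1}Y$. The second stage of the Goodwillie tower of $\Sigma^{\infty}\Omega^{\infty}Y_{1}$ is an extension of $Y_{1}$ by $(Y_{1}\wedge Y_{1})_{h\Sigma_{2}}$, classified by a map to the Tate spectrum $(Y_{1}\wedge Y_{1})^{t\Sigma_{2}}$ (see \cite{Ku}). Since $p$ is odd the extension splits. The remaining layers $(Y_{1}^{\wedge k})_{h\Sigma_{k}}$, $k\geq 3$, are $(2w-1)$-connected, and $Y_{1}$ has dimension at most $2w-1$. Hence the evaluation $\Sigma^{\infty}\Omega^{\infty}Y_{1}\longrightarrow Y_{1}$ has a section. The section factors through a finite $(2w-1)$-skeleton $T$ of $\Omega^{\infty}Y_{1}$, so we obtain a stable map $f:\Sigma T\longrightarrow Y$ which has a right inverse.

By Freudenthal's theorem $gf$ is the suspension of a map of spaces, so that $J(\beta)gf=J(f^{*}g^{*}\beta)$. The group $K(Y)$ is a finite $p$-group, equal to the integral K-group. Thus $f^{*}g^{*}\beta=(\psi^{\gamma}-1)y$ for a virtual bundle $y$ of $p$-power order on $\Sigma T$. This is stably fibre homotopically trivial by the Adams conjecture \cite{Qu}. Hence $J(\beta)gf=0$ and $J(\beta)g=0$. $\Box$

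\begin{dummy}
\label{4.3}
\begin{em}

From here until \S\ref{5.3} we fix integers $a$, $b$ and $d$ such that
\[ w=b-a\geq 30rq\qquad{\rm and}\qquad v(d)\geq F(a+1,b). \]
In particular
\begin{equation}
\label{eq2}
v(d)\geq\Big\lfloor\frac{w-1}{p-1}\Big\rfloor\geq\frac{w}{p-1}-1.
\end{equation}
Let
\[ X=\Sigma^{-2a}L_{2a}^{2b},\qquad X'=\Sigma^{-2a-2d}L_{2a+2d}^{2b+2d} \]
be the Thom spectra of $a(\lambda-1)$ and $(a+d)(\lambda-1)$ over $L^{2w}$.

Put $c=2rq$ and $Q=L^{2w}/L^{2w-2c}$. This complex is in the stable range, and is the suspension of a $w$-connected complex. By Lemma \ref{2.3}(ii) and (\ref{eq2}) we have $d(z-1)\in\Lambda_{w-c+1}$, so that $d(\lambda-1)$ is the pull-back of a virtual bundle $\beta$ on $Q$.

Choose an integer $h$ with $2w/5\leq h\leq w/2+1$ and put $e=w-h$. Then $h\geq c$ and $e\geq 6rq$. Let $A_{0}\subset A$ be the $2c$-skeleton and the $2h$-skeleton of $X$, let $Z=X/A$ and let $\partial:Z\longrightarrow\Sigma A$ be the connecting map, whose fibre is $X$. We regard $K(Z)$ as a subgroup of $K(X)$.
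\end{em}
\end{dummy}

\begin{proposition}{$_{}$}
\label{4.4}

There is a map $\delta:Z\longrightarrow A_{0}\wedge Q$ with the following properties.

(i) \ $\delta^{*}(y|_{A_{0}}\otimes\beta)=d(z-1)y$ for all $y\in K(X)$.

(ii) \ If $\theta=(1\wedge J(\beta))\delta:Z\longrightarrow\Sigma A_{0}\subset\Sigma A$, then $X'$ is the fibre of $\partial+\theta$, with $A$ as its $2h$-skeleton.
\end{proposition}

\Proof

The graph $L^{2w}\longrightarrow L^{2w}\times Q$ of the collapsing map induces a map of Thom spectra $\Delta:X'\longrightarrow X\wedge Q^{\beta}$, which we take to be cellular. The subcomplex $V=X\cup(A_{0}\wedge Q^{\beta})$ contains the $(2w+1)$-skeleton of the target, and the $2h$-skeleton of $V$ is $A$. We have $V/A=Z\vee(A_{0}\wedge Q)$, and the connecting map $V/A\longrightarrow\Sigma A$ has components $\partial$ and $1\wedge J(\beta)$.

Let $A'$ be the $2h$-skeleton of $X'$ and $Z'=X'/A'$. Then $\Delta$ induces a map of cofibrations, consisting of $A'\longrightarrow A$, $X'\longrightarrow V$ and
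\[ (\epsilon,\delta'):Z'\longrightarrow Z\vee(A_{0}\wedge Q). \]
In mod $p$ cohomology and in K-theory, $y\mapsto\Delta^{*}(y\otimes U_{\beta})=yU_{\beta}$ is the Thom isomorphism from $X$ to $X'$. Therefore $A'\longrightarrow A$ and $\epsilon$ are equivalences, and $\epsilon^{*}y=yU_{\beta}$ for $y\in K(Z)$. Setting $\delta=\delta'\epsilon^{-1}$ gives (ii).

The class $y\otimes\beta U_{\beta}$ comes from $y\otimes\beta\in K(X\wedge Q)$, and $\Delta^{*}$ sends it to $d(z-1)yU_{\beta}$. Since $K(Z')$ injects into $K(X')$ this proves (i). $\Box$

\begin{dummy}
\label{4.5}
\begin{em}

Let $\bar{\theta}:Z\longrightarrow\Sigma(A_{0}/S^{0})$ be the projection of $\theta$. By \S\ref{2.2} and Lemma \ref{2.3}(i),
\[ K(A_{0})=M_{a}/\Lambda_{a+c+1},\quad K(A_{0}/S^{0})=\Lambda_{a+1}/\Lambda_{a+c+1},\quad K(Z)^{\vee}=\Lambda_{-b}/\Lambda_{e-b}, \]
where $\vee$ denotes the Pontrjagin dual. Desuspension multiplies $\psi^{u}$ by $u^{-a}$ on both $K(A_{0})$ and $K(Z)$, and so has no effect on $K(A_{0})\otimes K(Z)^{\vee}$.

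Call $t\in M_{a}\otimes\Lambda_{-b}$ {\em admissible} if its image in $K(A_{0})\otimes K(Z)^{\vee}$ is fixed by every $\psi^{u}$. By Lemma \ref{2.3}(ii) an admissible element is invariant modulo $p^{2r}$.
\end{em}
\end{dummy}

\begin{lemma}{$_{}$}
\label{4.6}

If $v(d\,\Theta(t))\geq r-1$ for all admissible $t$, then $\theta=0$. If this holds for all admissible $t$ in $\Lambda_{a+1}\otimes\Lambda_{-b}$, then $\bar{\theta}=0$.
\end{lemma}

\Proof

Let $g:Y=Z\wedge DA_{0}\longrightarrow Q$ be the adjoint of $\delta$, so that $J(\beta)g$ is the adjoint of $\theta$. The homology of $Y$ is finite and its cells have dimensions between $2h+1-2c\geq 1+2w/3$ and $2w$. By Lemma \ref{4.2} it suffices to show that $g^{*}\beta\in(\psi^{\gamma}-1)K(Y)$, or equivalently that $g^{*}\beta$ is annihilated by every invariant character of $K(Y)$.

As $K^{1}(A_{0})=0$, the universal coefficient theorem gives
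\[ K(Y)\cong{\rm Hom}(K(A_{0}),K(Z)), \]
and by Proposition \ref{4.4}(i) the element $g^{*}\beta$ is multiplication by $d(z-1)$. The character group is $K(A_{0})\otimes K(Z)^{\vee}$. An invariant character is therefore represented by an admissible $t$, which after averaging we may assume to be fixed by $\mu$. Its value on $g^{*}\beta$ is
\[ \frac{d}{q}\sum_{\zeta\neq 1}(\zeta-1)t(\zeta,\zeta)\in\Q_{p}/\Z_{p}. \]
By (\ref{eq2}), a term in which $\zeta$ has order greater than $p$ has valuation at least
\[ v(d)-r-\frac{w}{p(p-1)}\geq\frac{w}{p}-1-r>0. \]
For $\zeta$ of order $p$ the value $t(\zeta,\zeta)$ is independent of $\zeta$, so these terms add up to $-pd\,\Theta(t)/(q(p-1))$. By hypothesis this lies in $\Z_{p}$.

For $\bar{\theta}$ the proof is the same, with $A_{0}/S^{0}$ in place of $A_{0}$. $\Box$

\begin{theorem}{$_{}$}
\label{4.7}

Under the hypotheses of \S\ref{4.3}, $\bar{\theta}=0$ and $L_{2a+1}^{2b}\sim L_{2a+2d+1}^{2b+2d}$.
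\end{theorem}

\Proof

The lattice $W=\Lambda_{a+1}\otimes\Lambda_{-b}$ is a $\Z_{p}$-summand of $M_{a}\otimes\Lambda_{-b}$, so an admissible $t\in W$ is invariant modulo $p^{2r}W$. Theorem \ref{3.4} gives $v(d\,\Theta(t))\geq r-1$, and Lemma \ref{4.6} gives $\bar{\theta}=0$. By Proposition \ref{4.4}(ii), $X/S^{0}$ and $X'/S^{0}$ are then the fibres of the same map $Z\longrightarrow\Sigma(A/S^{0})$. $\Box$

\section{The Integral Cells}

We retain the hypotheses of \S\ref{4.3}. The bottom cell of $X$ is treated in one of two ways, according to the size of $v(a)$.

\begin{proposition}{$_{}$}
\label{5.1}

If $(p-1)(v(a)-r+1)\leq w/2$ then $X\simeq X'$.
\end{proposition}

\Proof

Take $h=\lceil 2w/5\rceil$, so that $e\geq 3w/5-1$. We shall show that $\theta=0$ by means of Lemma \ref{4.6}.

First we choose a generator $U$ of $M_{a}$. If $v(a)<3r$ take $U=U_{a}$. Otherwise put $u=1+p$ and
\[ U=U_{a}\prod_{0\leq k<p^{r-1}}[u^{k}]^{a/p^{r-1}}. \]
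Since $\psi^{u}[u^{k}]=[u^{k+1}]/[u]$ and $\rho^{2}=q\rho$, in this case
\[ \psi^{u}U=[u^{p^{r-1}}]^{a/p^{r-1}}U=\Big(1+\frac{u^{a}-1}{q}\rho\Big)U\equiv U\quad({\rm modulo}\ p^{2r}). \]

Let $t$ be admissible and write $t=U\otimes f+t'$, with $f\in\Lambda_{-b}$ and $t'\in\Lambda_{a+1}\otimes\Lambda_{-b}$. Projecting to $M_{a}/\Lambda_{a+1}$ shows that
\begin{equation}
\label{eq3}
u^{a}\psi^{u}f\equiv f\quad({\rm modulo}\ \Lambda_{e-b})\qquad{\rm for\ all}\ u\in\Z_{p}^{*}.
\end{equation}
The choice $u=1+q$ gives $p^{r+v(a)}f\in\Lambda_{e-b}$. By (\ref{eq1}) and (\ref{eq2}) it follows that
\[ v(d\,\Theta(U\otimes f))\geq\frac{e}{p-1}-1-r-v(a)\geq\frac{e-w/2}{p-1}-2r\geq r, \]
because $e-w/2\geq w/10-1\geq 3r(p-1)$.

Next, $U\otimes f$ is fixed by $\psi^{1+p}$ modulo $p^{2r}$. Indeed $\Lambda_{e-b}\subseteq p^{6r}\Lambda_{-b}$, so that $f\in p^{2r}\Lambda_{-b}$ if $v(a)<3r$. If $v(a)\geq 3r$ then $U$ is fixed modulo $p^{2r}$, and so is $f$, by (\ref{eq3}). Hence $t'$ is $P$-invariant modulo $p^{2r}$, and Theorem \ref{3.4} gives $v(d\,\Theta(t'))\geq r-1$. $\Box$

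\begin{proposition}{$_{}$}
\label{5.2}

Suppose that $(p-1)(v(a)-r+1)>w/2$, that $a\neq 0$ and that $v(d)\geq v(a)$. Then there is a map $X\longrightarrow X'$ which has degree $(a+d)/a$ on the bottom cell and induces an equivalence $X/S^{0}\simeq X'/S^{0}$.
\end{proposition}

\Proof

Take $h=\lfloor w/2\rfloor+1$. Then $Q_{1}=L^{2w}/L^{2h}$ is the suspension of a $w$-connected complex. By Lemma \ref{2.3}(ii), $a(\lambda-1)$ is the pull-back of a virtual bundle $\alpha$ on $Q_{1}$. The induced map $X\longrightarrow Q_{1}^{\alpha}$ restricts to a retraction $\pi:A\longrightarrow S^{0}$ and induces a map $g_{1}:Z\longrightarrow Q_{1}$ with
\[ (\Sigma\pi)\partial=J(\alpha)g_{1}. \]
If $U\in K(X)$ is the pull-back of the Thom class of $\alpha$, then $\pi^{*}1=U|_{A}$ and $g_{1}^{*}\alpha=a(z-1)U$.

Put $g_{2}=(\pi\wedge 1)\delta:Z\longrightarrow Q$. Then $(\Sigma\pi)\theta=J(\beta)g_{2}$, and $g_{2}^{*}\beta=d(z-1)U$ by Proposition \ref{4.4}(i). Thus the map
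\[ (-(d/a)g_{1},\,g_{2}):Z\longrightarrow Q_{1}\vee Q \]
pulls $(\alpha,\beta)$ back to zero. Lemma \ref{4.2} now gives $(\Sigma\pi)\theta=(d/a)(\Sigma\pi)\partial$.

Use $\pi$ to split $A$ as $S^{0}\vee(A/S^{0})$. Since $\bar{\theta}=0$, by Theorem \ref{4.7}, the map $\partial+\theta$ is $\partial$ followed by the self-map of $\Sigma A$ which has degree $1+d/a$ on $S^{1}$ and is the identity on the other summand. Passing to fibres gives the required map. $\Box$

\begin{dummy}{Proof of Theorem \ref{1.1}}
\label{5.3}
\begin{em}

Condition (i) is necessary by \S\ref{2.1}(c) and Theorem \ref{2.5}, so we assume it from now on. It implies that $p^{r-1}$ divides $d$, and it is therefore symmetric in the two spaces. There are four cases.

\vspace{4pt}
{\em Case 1: $m$ is odd and $n$ is even.} This is Theorem \ref{4.7}.

\vspace{4pt}
{\em Case 2: $m=2a$ and $n=2b$.} Suppose that (ii) holds. If $v(a)\geq\nu$ then $v(d)\geq\nu$ and we apply \S\ref{2.1}(b). Otherwise $v(a)=v(a+d)<\nu$, so that $(a+d)/a$ is a $p$-local unit, and $X\simeq X'$ by Proposition \ref{5.1} or Proposition \ref{5.2}.

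Suppose that (ii) fails. By symmetry we may assume that $v(a)<v(a+d)$ and $v(a)<\nu$. Then $v(a)=v(d)$, and (\ref{eq2}) shows that Proposition \ref{5.2} applies. It identifies the connecting map $X'/S^{0}\longrightarrow S^{1}$ with $(a+d)/a$ times the connecting map $X/S^{0}\longrightarrow S^{1}$. The latter has finite order and is non-zero, by \S\ref{2.1}(b). As $p$ divides $(a+d)/a$ the two connecting maps have different orders, so $X$ and $X'$ are not equivalent.

\vspace{4pt}
{\em Case 3: $m$ and $n$ are odd.} This is dual to Case 2, by \S\ref{2.1}(a) and the identity $F(a,b)=F(-b,-a)$.

\vspace{4pt}
{\em Case 4: $m=2a$ and $n=2b-1$.} By Cases 2 and 3, conditions (i)--(iii) together say that
\begin{equation}
\label{eq4}
L_{2a}^{2b-2}\sim L_{2a+2d}^{2b+2d-2}\qquad{\rm and}\qquad L_{2a+1}^{2b-1}\sim L_{2a+2d+1}^{2b+2d-1}.
\end{equation}
They are therefore necessary, by \S\ref{2.1}(c). Conversely, assume that they hold. If $a\not\equiv b$ modulo $p-1$, the bottom and top cells of $L_{2a}^{2b-1}$ lie in different summands of \S\ref{2.1}(d). Each summand is then a summand of $L_{2a}^{2b-2}$ or of $L_{2a+1}^{2b-1}$, and (\ref{eq4}) gives the result.

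Suppose that $b-a=(p-1)l$ and put $F_{0}=F(a+1,b-1)$, so that $F_{0}\geq l-1$. If $F(a,b-1)>F_{0}$, the maximum which defines $F(a,b-1)$ is attained at a pair $(a,j)$ with $j=b-(p-1)k$ and $k\geq 1$. Then $l-k+\min(s(a),s(j))\geq l$, so $p^{k}$ divides both $a$ and $j$, and
\[ v(b)=v(k)<k\leq v(a). \]
In the same way $F(a+1,b)>F_{0}$ implies that $v(a)<v(b)$. Hence one of $F(a,b-1)$ and $F(a+1,b)$ equals $F_{0}$, and by duality we may assume that $F(a+1,b)=F_{0}$.

If $v(a)=v(a+d)$ then $L_{2a}^{2b}\sim L_{2a+2d}^{2b+2d}$ by Case 2, and we restrict this equivalence to skeleta. If $v(a)\neq v(a+d)$ then (ii) gives $v(d)\geq\nu$, and we apply \S\ref{2.1}(b). $\Box$
\end{em}
\end{dummy}

\section{Applications}

\begin{theorem}{$_{}$}
\label{6.1}

Let $N$ be odd and suppose that $n-m\geq 60rp^{r}$ for each prime power $p^{r}$ dividing $N$. If $m$ is even and $n$ is odd, suppose also that $2(p-1)$ does not divide $n-m+1$ for any prime $p$ dividing $N$. Then $L_{m}^{n}(N)$ and $L_{m+2d}^{n+2d}(N)$ are stably equivalent, without localisation, if and only if conditions (i)--(iii) of Theorem \ref{1.1} hold at every prime dividing $N$.
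\end{theorem}

\Proof

Necessity is clear. Conversely, the two spectra are equivalent at each prime dividing $N$, by Theorem \ref{1.1}. At any other prime the universal covering identifies both with the same wedge of at most two spheres.

Rational homology is carried by at most two cells. When there are two, they lie in different wedge summands at every prime, by \S\ref{2.1}(d) and our hypothesis. After multiplying the summands by units we may therefore assume that all the local equivalences have degree one on these cells. They then have the same rationalisation. The group of stable maps between finite spectra is finitely generated, so they are the localisations of a single map, which is an equivalence. $\Box$

\begin{theorem}{$_{}$}
\label{6.2}

Let $l$ be a multiple of $p^{r-1}$ such that $w=(p-1)l\geq 30rp^{r}$, and put $T_{a}=L_{2a-1}^{2a+2w}(p^{r})$.

(i) \ $T_{a}\sim T_{a+d}$ if and only if $v(d)\geq l+s(a)$.

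(ii) \ The $T_{a}$ have exactly $(r(p-1)+1)p^{l-1}$ stable homotopy types.

(iii) \ If $v(a)<l-1$ then $L_{2a}^{2a+2w}(p^{r})\sim L_{2a+2d}^{2a+2d+2w}(p^{r})$ if and only if $v(d)\geq l-1$, although the order of $\lambda-1$ in the $J$-group of $L^{2w}(p^{r})$ is $p^{l+r-1}$.
\end{theorem}

\Proof

Consider a pair $a\leq i<j\leq a+w$ with $j-i=(p-1)(l-k)$. If $k=0$ it contributes $l+s(a)$ to the maximum which defines $F(a,a+w)$. If $k\geq 1$ then $p^{\min(s(i),s(j))}$ divides both $l-k$ and $l$, so the pair contributes at most $l-k+v(k)\leq l-1$. Hence
\[ F(a,a+w)=l+s(a),\qquad F(a+1,a+w)=l-1, \]
and (i) and (iii) follow from Theorem \ref{6.1}.

By (i), the integers $a$ with $s(a)=s$ give $(p-1)p^{l-1}$ types when $s<r-1$ and $p^{l}$ types when $s=r-1$. Summing over $s$ gives (ii). $\Box$

\begin{remark}
\label{6.3}
\begin{em}

When $r=1$ the function $F(a,b)=\lfloor(b-a)/(p-1)\rfloor$ depends only on $b-a$, and Theorem \ref{1.1} is contained in \cite{Go}, where there is no restriction on $n-m$. Theorem \ref{6.2}(i) shows what changes when $r>1$: complexes with the same homology, up to a shift, have $r$ different least periods.

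Three parts of the classification problem are not settled here. The first is the prime $2$. The second is the finite range $n-m<60rp^{r}$, in which we do not assert that the conditions of Theorem \ref{1.1} are sufficient. The third is the passage from local to integral equivalences in the case excluded from Theorem \ref{6.1}, where the degrees on the bottom and top cells cannot be adjusted separately by the splitting of \S\ref{2.1}(d).
\end{em}
\end{remark}

\end{document}
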